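\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}

\title[The $L^2$-norm of the forward integral: a short proof]{A short proof of the $L^2$-norm formula for the forward integral w.r.t. fractional Brownian motion with $H>\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the formula of Ohashi and Russo for the $L^2$-norm of the forward integral of $g(\cdot,B_\cdot)$, where $B$ is a multi-dimensional fractional Brownian motion with $\frac12<H<1$ and $g$ is a Borel function subject only to an integrability condition. The proof rests on one variance bound for the conditional expectation of a difference quotient of $B$ given two values of $B$. It also gives the convergence of the underlying random kernels for the optimal range of exponents, and hence a larger class of integrands when $H>\frac34$.
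\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B^{(1)},\ldots,B^{(d)})$ be a fractional Brownian motion (FBM) with Hurst index $\frac12<H<1$, defined on $(\Omega,\mathcal F,\PP)$. Its coordinates are independent, continuous, centered Gaussian processes with covariance
$$R(s,t)=\tfrac12\big\{s^{2H}+t^{2H}-|t-s|^{2H}\big\},\qquad s,t\ge0.$$
We write $B_{s,t}:=B_t-B_s$. Fix $T>0$ and a Borel function $g:[0,T]\times\R^d\to\R^d$, and put $Y_t=g(t,B_t)$. We are concerned with the forward integral of Russo and Vallois \cite{RV}, understood as the $L^2(\PP)$-limit
\begin{equation}\label{forward}
\int_0^TY_t\,d^-B_t:=\lim_{\epsilon\downarrow0}I^-_\epsilon,\qquad
I^-_\epsilon:=\frac1\epsilon\int_0^T\langle Y_s,B_{s,s+\epsilon}\rangle\,ds.
\end{equation}

For regular integrands, integrals w.r.t.\ FBM can be built path by path \cite{young,zahle} or by Malliavin calculus \cite{AN,nualart}. Matsuda and Perkowski \cite{MP} extended the stochastic sewing lemma of L\^e \cite{Le} and obtained the convergence of Riemann sums for bounded measurable functions of $B$. Ohashi and Russo \cite{OR} proved that the limit \eqref{forward} exists under an integrability condition on $Y$ alone, and they computed its $L^2(\PP)$-norm. Related isometries are proved in \cite{ORV} for symmetric integrals with $\frac14<H<\frac12$, and in \cite{COR} for adapted integrands and the Riemann--Liouville FBM.

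The method of \cite{OR,ORV} is to pass to the limit in the random kernel
\begin{equation}\label{kernel}
\Lambda^-(\epsilon,\delta;s,t):=\frac1{\epsilon\delta}\,\E\big[B_{s,s+\epsilon}\otimes B_{t,t+\delta}\,\big|\,B_s,B_t\big].
\end{equation}
The difficulty is to prove convergence in $L^q(\Omega\times[0,T]^2)$. In \cite{OR}, the random part of \eqref{kernel} is expanded into sixteen terms which are estimated separately, and the deterministic part is handled by distinguishing the relative sizes of $\epsilon$, $\delta$ and $|t-s|$.

The purpose of this article is to prove the results of \cite{OR} without these computations. The random part of \eqref{kernel} is a centered product of two factors of the form
\begin{equation}\label{Deps}
D_\epsilon(s,t):=\frac1\epsilon\,\E\big[B_{s,s+\epsilon}\,\big|\,B_s,B_t\big].
\end{equation}
We do not expand this product. We bound the variance of one factor, viewed as an orthogonal projection onto a plane (Lemma \ref{key}). The factors then converge in $L^{2q}$, so their product converges in $L^q$. The deterministic part is an average of translates of a locally $q$-integrable function, and it needs no pointwise estimate. These two observations replace Lemmas 3.3, 3.4 and 4.1--4.6 of \cite{OR}.

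The rest of the scheme is due to \cite{OR,ORV}: the decomposition in Lemma \ref{regression}, the regression on two adjacent increments, and the passage from Theorem \ref{TH1} to Theorem \ref{TH2}. The two ingredients of Lemma \ref{key} are classical. One is a standard bound on covariances of increments. The other is the two-point case of local nondeterminism \cite{berman,pitt}, which appears in \cite[Lemma 3.3]{OR} as a determinant estimate. Analogous bounds for difference quotients conditioned on the past up to an earlier time are used in \cite{MP,COR}. No result from these papers is assumed below. We only need Gaussian regression and basic integration theory.

\medskip
\noindent\textbf{Notation}: We set $[0,T]^2_\star:=\{(s,t)\in(0,T]^2;\ s\ne t\}$. Vectors and matrices carry the Euclidean (Frobenius) inner product and norm, and $x\otimes y:=xy^\top$, so that $|x\otimes y|=|x||y|$. The norm of $L^m(\PP)$ is $\|\cdot\|_m$, while $\LL^m$ stands for $L^m(\Omega\times[0,T]^2,d\PP\,ds\,dt)$, with scalar, vector or matrix values. The symbol $\lesssim_{\alpha}$ denotes an inequality up to a constant depending only on $\alpha$. In the limit $(\epsilon,\delta)\downarrow0$, no relation between $\epsilon$ and $\delta$ is imposed.

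Since $2H>1$, the function $R$ is of class $C^1$, and $\partial_1R$ denotes its derivative in the first variable. Finally, for $s,t>0$ with $s\neq t$,
$$\phi(s,t):=\frac{\partial^2R}{\partial t\partial s}(s,t)=H(2H-1)|t-s|^{2H-2},$$
$$k(s,t):=(s\wedge t)^{2H-2}+|t-s|^{2H-2}.$$
Both functions are $q$-integrable on bounded subsets of $\R^2_+$ when $1\le q<\frac1{2-2H}$.

\section{Main results}

For $(s,t)\in[0,T]^2_\star$, let $\Sigma_{s,t}$ be the covariance matrix of $(B^{(1)}_s,B^{(1)}_t)$. Its determinant $\Theta_{s,t}$ is positive, as the proof of Lemma \ref{key} will show. Define
\begin{equation}\label{D}
D(s,t):=\lambda_{11}(s,t)B_s+\lambda_{12}(s,t)B_t,
\end{equation}
where
$$
\begin{pmatrix}\lambda_{11}(s,t)\\ \lambda_{12}(s,t)\end{pmatrix}
:=\Sigma_{s,t}^{-1}\begin{pmatrix}\partial_1R(s,s)\\ \partial_1R(s,t)\end{pmatrix}
=\frac1{\Theta_{s,t}}\begin{pmatrix}Hs^{2H-1}t^{2H}-R(s,t)\,\partial_1R(s,t)\\ s^{2H}\partial_1R(s,t)-Hs^{2H-1}R(s,t)\end{pmatrix},
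$$
and set
\begin{equation}\label{W}
\mathcal W(s,t):=D(s,t)\otimes D(t,s)-\E\big[D(s,t)\otimes D(t,s)\big].
\end{equation}
This is the random field of \cite[Theorem 2.1]{OR}. Indeed, the other two coefficients used there are $\lambda_{21}(s,t)=\lambda_{12}(t,s)$ and $\lambda_{22}(s,t)=\lambda_{11}(t,s)$. Thus $D(t,s)=\lambda_{21}(s,t)B_s+\lambda_{22}(s,t)B_t$, and multiplying out \eqref{W} gives their four-term formula. As noted in \cite{OR}, $D$ is a stochastic derivative in the sense of \cite{DN,DNP}.

\begin{theorem}\label{TH1}
Let $\frac12<H<1$ and $1\le q<\frac1{2-2H}$. Then $\mathcal W\in\LL^q$ and
$$\lim_{(\epsilon,\delta)\downarrow0}\Lambda^-(\epsilon,\delta;\cdot)=\Lambda:=\mathcal W+\phi\,I_{d\times d}\quad\text{in }\LL^q.$$
\end{theorem}

If $f:[0,T]\to\R^d$ is Borel and $\int_{[0,T]^2}|f_s||f_t|\phi(s,t)\,ds\,dt<\infty$, we write
$$\|f\|^2_{\mathcal H}:=\int_{[0,T]^2}\langle f_s,f_t\rangle\,\phi(s,t)\,ds\,dt.$$
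This is the squared norm of $f$ in the Hilbert space $\mathcal H$ associated with FBM, see \cite[Chapter 5]{nualart}. We also write $Y^{\otimes_2}(s,t):=Y_s\otimes Y_t$. The main theorem reads as follows.

\begin{theorem}\label{TH2}
Let $Y_\cdot=g(\cdot,B_\cdot)$ with $g$ Borel, and suppose that $Y^{\otimes_2}\in\LL^p$ for some $\frac1{2H-1}<p\le\infty$. Then the limit \eqref{forward} exists in $L^2(\PP)$, and
\begin{equation}\label{iso}
\begin{split}
\Big\|\int_0^TY_t\,d^-B_t\Big\|_2^2
&=\E\int_{[0,T]^2}\big\langle Y^{\otimes_2}(s,t),\Lambda(s,t)\big\rangle\,ds\,dt\\
&=\E\|Y\|^2_{\mathcal H}+\E\int_{[0,T]^2}\big\langle Y^{\otimes_2}(s,t),\mathcal W(s,t)\big\rangle\,ds\,dt.
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}\label{COR}
Under the assumptions of Theorem \ref{TH2}, let $q$ be the exponent conjugate to $p$. Then, for $0\le u<v\le T$,
$$\Big\|\int_u^vY_t\,d^-B_t\Big\|_2^2\lesssim_{H,q,d}\|Y^{\otimes_2}\|_{\LL^p}\,(v-u)^{2H-2+\frac2q}.$$
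\end{corollary}

Theorems 2.1 and 2.2 and Corollary 2.1 of \cite{OR} are these three statements under the conditions $q<\min\{\frac1{2H-1};\frac1{2-2H}\}$ and $p>\max\{\frac1{2H-1};\frac1{2-2H}\}$. The ranges above are the same for $H\le\frac34$ and strictly larger for $H>\frac34$.

\section{Preliminaries}

Since $R(s,t)=\int_0^s\int_0^t\phi(x,y)\,dy\,dx$, any two intervals $[a,b],[a',b']\subset\R_+$ satisfy
\begin{equation}\label{cov}
\E\big[B_{a,b}\otimes B_{a',b'}\big]=\Big(\int_a^b\int_{a'}^{b'}\phi(x,y)\,dy\,dx\Big)I_{d\times d}.
\end{equation}
The following bound on \eqref{Deps} is the only estimate on FBM that we need.

\begin{lemma}\label{key}
For $1\le m<\infty$, $\epsilon>0$ and $(s,t)\in[0,T]^2_\star$,
$$\|D_\epsilon(s,t)\|_m^2\lesssim_{H,m,d}k(s,t).$$
\end{lemma}

\begin{proof}
By independence, the $i$-th coordinate of $D_\epsilon(s,t)$ is the centered Gaussian variable $\epsilon^{-1}\E[B^{(i)}_{s,s+\epsilon}\,|\,B^{(i)}_s,B^{(i)}_t]$. We may therefore assume $d=1$ and $m=2$. Put
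$$a:=s\wedge t,\qquad b:=|t-s|,\qquad U_1:=a^{-H}B_{0,a},\qquad U_2:=b^{-H}B_{a,a+b}.$$
The variables $U_1,U_2$ have variance one and the same linear span as $B_s,B_t$. Their correlation $\rho$ is nonnegative by \eqref{cov}. Since $x\mapsto x^H$ is subadditive,
$$\rho=\frac{(a^2+b^2+2ab)^H-a^{2H}-b^{2H}}{2(ab)^H}\le\frac{(2ab)^H}{2(ab)^H}=2^{H-1}.$$
Hence the eigenvalues $1\pm\rho$ of the covariance matrix $G$ of $U=(U_1,U_2)^\top$ are at least $1-2^{H-1}>0$. In particular, $\Sigma_{s,t}$ is invertible.

Next, let $J\subset\R_+$ be an interval of length $\ell$ and let $x\ge0$. The part of $J$ on either side of $x$ has length at most $\ell$, and $\phi(x,y)$ is a decreasing function of $|x-y|$. Therefore
$$\int_J\phi(x,y)\,dy\le2H(2H-1)\int_0^\ell r^{2H-2}\,dr\le2\ell^{2H-1}.$$
Take $J=[0,a]$ and $J=[a,a+b]$, and average over $x\in[s,s+\epsilon]$. By \eqref{cov}, the numbers $c_i:=\epsilon^{-1}\E[B_{s,s+\epsilon}U_i]$ satisfy $0\le c_1\le2a^{H-1}$ and $0\le c_2\le2b^{H-1}$. With $c=(c_1,c_2)^\top$, Gaussian regression gives $D_\epsilon(s,t)=c^\top G^{-1}U$, and so
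\[
\|D_\epsilon(s,t)\|_2^2=c^\top G^{-1}c\le\frac{c_1^2+c_2^2}{1-2^{H-1}}\le\frac{4\,k(s,t)}{1-2^{H-1}}.\qedhere
\]
\end{proof}

We now split the kernel \eqref{kernel} into a deterministic and a random component:
\begin{align*}
\phi_{\epsilon,\delta}(s,t)&:=\int_{[0,1]^2}\phi(s+\epsilon x,t+\delta y)\,dx\,dy,\\
\mathcal W_{\epsilon,\delta}(s,t)&:=D_\epsilon(s,t)\otimes D_\delta(t,s)-\E\big[D_\epsilon(s,t)\otimes D_\delta(t,s)\big].
\end{align*}

\begin{lemma}\label{regression}
For $\epsilon,\delta>0$ and $(s,t)\in[0,T]^2_\star$, almost surely,
$$\Lambda^-(\epsilon,\delta;s,t)=\mathcal W_{\epsilon,\delta}(s,t)+\phi_{\epsilon,\delta}(s,t)I_{d\times d}.$$
\end{lemma}

\begin{proof}
Write $\epsilon^{-1}B_{s,s+\epsilon}=D_\epsilon(s,t)+N$ and $\delta^{-1}B_{t,t+\delta}=D_\delta(t,s)+N'$. By Gaussian regression, $(N,N')$ is centered and independent of $(B_s,B_t)$. Hence
$$\Lambda^-(\epsilon,\delta;s,t)=D_\epsilon(s,t)\otimes D_\delta(t,s)+\E[N\otimes N'].$$
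The two sides of the claimed identity thus differ by a deterministic matrix. They have the same expectation by \eqref{cov}, so they are equal.
\end{proof}

\section{Proof of Theorems \ref{TH1} and \ref{TH2}}

Fix $1\le q<\frac1{2-2H}$. We treat the two components of Lemma \ref{regression} in turn.

\subsection{The deterministic component}
The function $\bar\phi:=\phi\,\mathbf 1_{[0,T+1]^2}$ belongs to $L^q(\R^2)$. For $\epsilon,\delta\le1$, Minkowski's integral inequality gives
\begin{equation}\label{det}
\|\phi_{\epsilon,\delta}-\phi\|_{L^q([0,T]^2)}\le\sup_{h\in[0,\epsilon]\times[0,\delta]}\|\bar\phi(\cdot+h)-\bar\phi\|_{L^q(\R^2)}\longrightarrow0
\end{equation}
as $(\epsilon,\delta)\downarrow0$, by the continuity of translations in $L^q(\R^2)$.

\subsection{The random component}
For $(s,t)\in[0,T]^2_\star$, regression on $B_s,B_t$ reads
$$D_\epsilon(s,t)=\begin{pmatrix}B_s&B_t\end{pmatrix}\Sigma_{s,t}^{-1}\,\frac1\epsilon\begin{pmatrix}R(s+\epsilon,s)-R(s,s)\\ R(s+\epsilon,t)-R(s,t)\end{pmatrix},$$
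where the first factor is the $d\times2$ matrix with columns $B_s$ and $B_t$. This formula and Lemma \ref{regression} provide the jointly measurable versions of $D_\epsilon$ and $\Lambda^-$ that we use. Since $R$ is $C^1$, the coefficients of $B_s$ and $B_t$ converge to those in \eqref{D}. Hence $D_\epsilon(s,t)\to D(s,t)$ in $L^{2q}(\PP)$ for each $(s,t)\in[0,T]^2_\star$, and Lemma \ref{key} gives
\begin{equation}\label{Dbound}
\|D(s,t)\|_{2q}^2\lesssim_{H,q,d}k(s,t),\qquad
\E|D_\epsilon(s,t)-D(s,t)|^{2q}\lesssim_{H,q,d}k(s,t)^q.
\end{equation}
As $k^q$ is integrable over $[0,T]^2$, we have $D\in\LL^{2q}$ and, by dominated convergence,
\begin{equation}\label{Dconv}
\lim_{\epsilon\downarrow0}D_\epsilon=D\quad\text{in }\LL^{2q}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{TH1}}]
Exchanging $s$ and $t$ is an isometry of $\LL^{2q}$. The tensor product is continuous from $\LL^{2q}\times\LL^{2q}$ to $\LL^q$ by the Cauchy--Schwarz inequality, and $X\mapsto X-\E X$ is continuous on $\LL^q$ by Jensen's inequality. Therefore \eqref{Dconv} implies that $\mathcal W\in\LL^q$ and that $\mathcal W_{\epsilon,\delta}\to\mathcal W$ in $\LL^q$ as $(\epsilon,\delta)\downarrow0$. Lemma \ref{regression} and \eqref{det} complete the proof.
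\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{TH2}}]
The exponent $q$ conjugate to $p$ satisfies $1\le q<\frac1{2-2H}$. The field $(s,t)\mapsto B_{s,s+\epsilon}\otimes B_{t,t+\delta}$ belongs to $\LL^q$, so H\"older's inequality gives
$$\E\int_{[0,T]^2}|Y_s|\,|Y_t|\,|B_{s,s+\epsilon}|\,|B_{t,t+\delta}|\,ds\,dt<\infty.$$
Taking $\delta=\epsilon$, we see that $I^-_\epsilon$ is well defined and lies in $L^2(\PP)$. The same bound allows us to apply Fubini's theorem and then, for almost every $(s,t)$, to condition on $(B_s,B_t)$. Since $Y_s\otimes Y_t$ is a function of this pair,
$$\E\big[I^-_\epsilon I^-_\delta\big]=\E\int_{[0,T]^2}\big\langle Y^{\otimes_2}(s,t),\Lambda^-(\epsilon,\delta;s,t)\big\rangle\,ds\,dt.$$
By Theorem \ref{TH1} and H\"older's inequality, this converges to
$$L:=\E\int_{[0,T]^2}\big\langle Y^{\otimes_2}(s,t),\Lambda(s,t)\big\rangle\,ds\,dt$$
as $(\epsilon,\delta)\downarrow0$. Consequently $\|I^-_\epsilon-I^-_\delta\|_2^2\to L-2L+L=0$. Thus $I^-_\epsilon$ converges in $L^2(\PP)$, and the squared norm of its limit is $L$. The second equality in \eqref{iso} follows from $\langle Y_s\otimes Y_t,I_{d\times d}\rangle=\langle Y_s,Y_t\rangle$. Both of its terms converge absolutely, because $\phi$ and $\mathcal W$ belong to $\LL^q$.
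\end{proof}

\section{Proof of Corollary \ref{COR}}

The function $k$ is symmetric and $\phi\le k$. Hence \eqref{W} and \eqref{Dbound} give
$$\|\Lambda(s,t)\|_q\le\sqrt d\,\phi(s,t)+2\|D(s,t)\|_{2q}\|D(t,s)\|_{2q}\lesssim_{H,q,d}k(s,t).$$
Applying Theorem \ref{TH2} to $Y\mathbf 1_{[u,v]}$ and then H\"older's inequality, we obtain
$$\Big\|\int_u^vY_t\,d^-B_t\Big\|_2^2\lesssim_{H,q,d}\|Y^{\otimes_2}\|_{\LL^p}\,\|k\|_{L^q([u,v]^2)}.$$
Finally, $k(s+u,t+u)\le k(s,t)$, and $k$ is homogeneous of degree $2H-2$. Therefore
$$\|k\|_{L^q([u,v]^2)}\le\|k\|_{L^q([0,v-u]^2)}=(v-u)^{2H-2+\frac2q}\,\|k\|_{L^q([0,1]^2)},$$
which proves the corollary. \qed

\begin{remark}
The convergence in Theorem \ref{TH1} for all $q<\frac1{2-2H}$ was left open in \cite[Remark 5.1]{OR}. This range cannot be enlarged. Indeed, $\E\Lambda(s,t)=\phi(s,t)I_{d\times d}$, so $\E|\Lambda(s,t)|^q\ge\phi(s,t)^q$ by Jensen's inequality, and $\phi^q$ is not integrable over $[0,T]^2$ when $q\ge\frac1{2-2H}$. We make no optimality claim for the range of $p$ in Theorem \ref{TH2}.
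\end{remark}

\end{document}
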